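\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\vphi}{\varphi/\!\sim}
\newcommand{\too}{\longrightarrow}

\begin{document}

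\title[Orbifolds and the projection formula]{Additive invariants of orbifolds\\ via the projection formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tabuada and Van den Bergh which
decomposes the additive invariants of a global orbifold along the fixed loci
of cyclic subgroups. The inverse isomorphism is written down and checked
directly. No category of motives over the orbifold, nilpotence theorem, or
extension of the base field is needed, and Vistoli's theorem on equivariant
$K$-theory is not assumed. The argument also applies with coefficients in a
sheaf of algebras, and when the characteristic divides the order of the group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and let $\dgcat(k)$ be the category of essentially small
differential graded (dg) categories over $k$; a general reference is
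\cite{Keller}. The examples that concern us are the enhancements
$\perf_{\dg}(\cX)$ of the categories of perfect complexes on quotient stacks.

Let $\mathrm D$ be an idempotent complete additive category. One calls
$E\colon\dgcat(k)\to\mathrm D$ an \emph{additive invariant} if Morita
equivalences become isomorphisms under $E$ and semi-orthogonal decompositions
become direct sums. Algebraic $K$-theory, cyclic homology and topological
Hochschild homology all have these properties. We abbreviate
$E(\perf_{\dg}(\cX))$ to $E(\cX)$.

For a finite group $G$ acting on a smooth scheme $X$, Tabuada and Van den
Bergh \cite[Thm.~1.1]{TV} expressed $E([X/G])$ through the fixed loci of the
cyclic subgroups of $G$. We reprove their theorem starting from one remark.
If $f$ is a finite morphism and $a$ is a Grothendieck class with
$f_\ast(a)=1$, then, by the projection formula, ``multiply by $a$ and push
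forward'' is a left inverse of $f^\ast$ on every additive invariant. The
remark is used twice:
\begin{itemize}
\item[(i)] \emph{Induction:} to pass from $G$ to its cyclic subgroups
$\sigma$. Here the class comes from Artin's character identity, and the
composition in the other order is computed by the double coset formula.
\item[(ii)] \emph{Concentration:} to pass, on a direct summand, from $X$ to
$X^\sigma$. Here the class comes from a Noetherian induction, and the
composition in the other order is computed by the self-intersection formula.
\end{itemize}

\subsection*{Statement of results}
Let $G$ have order $n$, and let $X$ be a smooth separated
$k$-scheme\footnote{Smooth schemes are understood to be of finite type. The
same is true in \cite{TV}, where $\perf_{\dg}$ is considered only in the
quasi-compact case.} with a $G$-action. It need not be quasi-projective, and
no roots of unity are required in $k$. Let $\varphi$ be the set of cyclic
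subgroups of $G$ whose order is invertible in $k$. Under the hypothesis
$1/n\in k$ made in \cite{TV}, these are all the cyclic subgroups. We write
$\vphi$ for a system of representatives up to conjugacy, and $N(\sigma)$ for
the normalizer of $\sigma$. Each $\sigma\in\varphi$ gives morphisms
\[
\gamma_\sigma\colon [X^\sigma/\sigma]\xrightarrow{\ i_\sigma\ }[X/\sigma]
\xrightarrow{\ \beta_\sigma\ }[X/G]
\]
and an Euler class
$\lambda_\sigma:=i_\sigma^\ast(i_{\sigma\ast}(1))\in K_0([X^\sigma/\sigma])$.

Let $R(\sigma)$ be the representation ring of $\sigma$ over $k$, and let
$e_\sigma\in R(\sigma)_{1/n}$ be the largest idempotent that restricts to
zero on every proper subgroup; see \S\ref{sec:idempotent}. When $\mathrm D$
is $\bbZ[1/n]$-linear, $e_\sigma$ acts on the objects $E([Y/\sigma])$, and we
denote its image by $\tE([Y/\sigma])$.

\begin{theorem}\label{thm:main}
Let $E$ be an additive invariant whose target is $\bbZ[1/n]$-linear. The
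morphisms $e_\sigma\circ\gamma_\sigma^\ast$ induce an isomorphism
\begin{equation}\label{eq:main}
E([X/G])\stackrel{\simeq}{\too}
\Big(\bigoplus_{\sigma\in\varphi}\tE([X^\sigma/\sigma])\Big)^G\simeq
\bigoplus_{\sigma\in\vphi}\tE([X^\sigma/\sigma])^{N(\sigma)},
\end{equation}
which respects the monoid structures when $E$ is lax monoidal. The class
$e_\sigma\lambda_\sigma$ has an inverse $a_\sigma$ in the ring
$e_\sigma K_0([X^\sigma/\sigma])_{1/n}$, and the inverse of the first arrow
in \eqref{eq:main} is
$\sum_{\sigma\in\varphi}\frac{|\sigma|}{n}\,\gamma_{\sigma\ast}\circ a_\sigma$.
\end{theorem}

The version with coefficients \cite[Thm.~1.27]{TV} has the same proof. Let
$\cF$ be a flat quasi-coherent sheaf of algebras on $[X/G]$. For a stack
$\cY$ over $[X/G]$, let $\cF_\cY$ be the pull-back of $\cF$, and
$E(\cY;\cF)$ the value of $E$ on the dg category of perfect right
$\cF_\cY$-modules.

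\begin{theorem}\label{thm:twisted}
The isomorphism \eqref{eq:main} and the formula for its inverse remain valid
with $E(-;\cF)$ in place of $E(-)$.
\end{theorem}

\begin{remark}[Earlier proofs]
The decomposition is due to Vistoli \cite{Vistoli} for algebraic $K$-theory
and to Baranovsky \cite{Baranovsky} for cyclic homology. The proof of the
general case in \cite[\S\S5--6]{TV} builds a category of $G_0$-motives over
$[X/G]$ and finds in it a \emph{right} inverse of \eqref{eq:main}, using
Vistoli's lemma that the Euler class is invertible. That this is also a left
inverse is deduced from Vistoli's theorem for $K_0$. Roots of unity are
removed by Galois descent for representation rings and by a nilpotence
theorem for the Grothendieck ring of an orbifold \cite[App.~A]{TV}. The same
authors later proved a concentration theorem for diagonalizable groups
\cite[Thm.~1.2]{TV2}, which contains step (ii), with its inverse, when $k$
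has enough roots of unity. That proof again goes through a category of
correspondences, and rests on Thomason's theorem \cite{Thomason92} for $K_0$.

None of these results is used below. We obtain the \emph{left} inverse first,
and the invertibility of the Euler class then takes one line. We also express
$e_\sigma$ by permutation representations, so that the argument takes place
over $k$ itself.
\end{remark}

\begin{remark}[Borrowed ideas]
The factorization through $[X/\sigma]$ and the double coset and
self-intersection computations occur, for $G_0$-motives, in \cite[\S6]{TV}.
The truncation of a kernel in Lemma~\ref{lem:self} is the one instance that
we keep of the d\'evissage of kernels in \cite[\S5]{TV}.
Proposition~\ref{prop:induction} is in the tradition of classical induction
theory \cite{Dieck}; for a similar argument in Hochschild homology, see
Nordstr\"om \cite{Nordstrom}. Lemma~\ref{lem:vanishing} follows the pattern
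of the localization theorems of Segal \cite{Segal} and Thomason
\cite{Thomason92}, and deducing the invertibility of an Euler class from
localization is familiar from equivariant cohomology \cite{AB}. Our
contribution is to arrange these elementary ingredients so that they suffice.
\end{remark}

\subsection*{Notations}
An \emph{orbifold} is a stack $[Y/H]$ with $H$ a finite group and $Y$ a
smooth separated $k$-scheme. Pull-backs, push-forwards and tensor products
are derived. A functor and the morphism it induces under $E$ share the same
name. The subscript $1/n$ means $-\otimes\bbZ[1/n]$. From now on $E$ is as in
Theorem~\ref{thm:main}.

\section{Preliminaries}

We list the general facts that will be used, apart from the character theory
recalled in \S\ref{sec:idempotent}.

\subsection{Additivity}
For dg categories $\cA$ and $\cB$, let $\rep(\cA,\cB)$ be the derived
category of those dg $\cA$-$\cB$-bimodules that take each object of $\cA$ to
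a perfect $\cB$-module. We think of its objects as functors. By
\cite{Tabuada} (see also \cite[\S2.3]{book}), each $F\in\rep(\cA,\cB)$
induces a morphism $E(F)\colon E(\cA)\to E(\cB)$. It depends only on the
isomorphism class of $F$, is compatible with composition, and satisfies
\begin{equation}\label{eq:additivity}
E(F)=E(F')+E(F'')\quad\text{for every triangle }F'\to F\to F''\to F'[1].
\end{equation}

\subsection{Perfect complexes}\label{sub:perfect}
On an orbifold, a complex is perfect exactly when its cohomology is bounded
and coherent. Hence $K_0$ agrees with the Grothendieck group $G_0$ of
coherent sheaves, and push-forward along a finite morphism of orbifolds
preserves perfect complexes. (Finite morphisms are representable by
convention.)

Let $f$ be a morphism of orbifolds which is representable by separated
schemes of finite type. On complexes with quasi-coherent cohomology we have
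the \emph{projection formula}
$f_\ast(M\otimes f^\ast N)\simeq f_\ast M\otimes N$. If $f$ is flat, we also
have \emph{base change} $u^\ast f_\ast\simeq f'_\ast u'^\ast$ for every
morphism of orbifolds $u$ with the same target, where $f'$ and $u'$ are the
projections of the fiber product. Both hold for the enhanced functors
\cite[Prop.~3.10]{BFN}. They therefore give isomorphisms in $\rep$ between
composites that preserve perfect complexes.

\subsection{Finite group actions}\label{sub:actions}
Let a finite group $H$ act on a separated $k$-scheme $Y$ of finite type. If
$Y$ is smooth and $|H|$ is invertible in $k$, then the closed subscheme $Y^H$
is smooth \cite[\S3]{Edixhoven}. If $Y$ is affine and the action is free,
meaning that $Y^h=\emptyset$ for $h\neq1$, then $Y\to Y/H$ is an $H$-torsor
\cite[Exp.~V, \S2]{SGA1}, so equivariant vector bundles descend to $Y/H$.
Finally, every stable closed subscheme $W\subseteq Y$ gives an exact sequence
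of $R(H)$-modules \cite[Thm.~2.7]{Thomason87}
\begin{equation}\label{eq:localization}
G_0([W/H])\too G_0([Y/H])\too G_0([(Y\setminus W)/H])\too0.
\end{equation}

\section{Actions on additive invariants}

\subsection{$K_0$-action}\label{sub:K0}
Let $\cY$ be an orbifold. By \eqref{eq:additivity}, the functors $M\otimes-$
define an action of the ring $K_0(\cY)_{1/n}$ on $E(\cY)$. We use the same
letter for a class and for the corresponding endomorphism, and reserve
$\circ$ for composition. Thus $f_\ast(a)$ is a class, whereas
$f_\ast\circ a$ is a composite. If $\cY=[Y/H]$, elements of $R(H)_{1/n}$ are
regarded as classes on $\cY$ by pull-back from $BH$.

Let $f\colon\cY\to\cX$ be a finite morphism of orbifolds,
$a\in K_0(\cY)_{1/n}$ and $b\in K_0(\cX)_{1/n}$. Since $f^\ast$ is monoidal
and the projection formula holds, we have
\begin{equation}\label{eq:rules}
f^\ast\circ b=f^\ast(b)\circ f^\ast,\qquad
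b\circ f_\ast=f_\ast\circ f^\ast(b),\qquad
f_\ast\circ a\circ f^\ast=f_\ast(a).
\end{equation}

\subsection{Conjugation}\label{sub:conjugation}
Let $Y\subseteq X$ be a smooth closed subscheme stable under $H\subseteq G$.
For $g\in G$, the rule $(y,h)\mapsto(gy,ghg^{-1})$ defines an isomorphism
$[Y/H]\to[gY/gHg^{-1}]$ over $[X/G]$, which is $2$-isomorphic to the identity
if $g\in H$. Let $c_g$ be the pull-back along its inverse. On additive
invariants we have $c_g\circ c_{g'}=c_{gg'}$, and $c_h$ is the identity of
$E([Y/H])$ for $h\in H$.

\section{Primitive idempotent of $R(\sigma)$}\label{sec:idempotent}

The \emph{character} of a representation of a subgroup $H\subseteq G$ will
mean its ordinary character in characteristic zero and its Brauer character
otherwise. It is a complex-valued function on the elements of $H$ whose order
is invertible in $k$. Taking characters is an injective ring homomorphism on
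$R(H)_{1/n}$, and the usual formulas for restriction and induction hold; see
\cite[\S\S12.1, 14.6, 18.1--18.2]{Serre}.

For $\sigma\in\varphi$ and subgroups $\tau\subseteq\sigma$, define elements
of $R(\sigma)_{1/n}$ by
\[
\epsilon_\tau:=\frac{[k[\sigma/\tau]]}{[\sigma:\tau]},\qquad\qquad
e_\sigma:=\prod_{\tau\subsetneq\sigma}(1-\epsilon_\tau).
\]
The character of $\epsilon_\tau$ is the indicator function of $\tau$, so that
of $e_\sigma$ is the indicator function of the set of generators of $\sigma$.
Hence $e_\sigma$ is the largest idempotent restricting to zero on all proper
subgroups, and is therefore the idempotent of \cite{TV}. We also see that
$e_\sigma\epsilon_\tau=0$ for $\tau\neq\sigma$, and that
$c_g\circ e_\sigma=e_{g\sigma g^{-1}}\circ c_g$.

\begin{lemma}[Artin's identity; see {\cite[Ch.~9]{Serre}}]\label{lem:artin}
In $R(G)_{1/n}$ we have
\[
\sum_{\sigma\in\varphi}\frac{|\sigma|}{n}\,\Ind_\sigma^G(e_\sigma)=1.
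\]
\end{lemma}
\begin{proof}
Let $h\in G$ have order invertible in $k$. The character of
$|\sigma|\,\Ind_\sigma^G(e_\sigma)$ at $h$ counts the $g\in G$ for which
$g^{-1}hg$ generates $\sigma$. As $\sigma$ runs through $\varphi$, each of
the $n$ elements $g$ is counted once.
\end{proof}

\section{Proofs: the decomposition theorem}\label{sec:proof}

\subsection*{Proof of Theorem \ref{thm:main}}
The morphisms $c_g$ define actions of $G$ on
\[
A:=\bigoplus_{\sigma\in\varphi}\tE([X/\sigma])\qquad\text{and}\qquad
B:=\bigoplus_{\sigma\in\varphi}\tE([X^\sigma/\sigma]).
\]
The invariants are the images of the idempotent $\frac1n\sum_g c_g$. Since
$G$ permutes the summands, projection identifies $B^G$ with the last term of
\eqref{eq:main}; the inverse is $\sum_{g\in G/N(\sigma)}c_g$ on the summand
indexed by $\sigma$.

By Proposition~\ref{prop:induction} below, the morphisms
$e_\sigma\circ\beta_\sigma^\ast$ identify $E([X/G])$ with $A^G$. By
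Proposition~\ref{prop:concentration} below, the $G$-equivariant morphism
$\bigoplus_\sigma i_\sigma^\ast\colon A\to B$ is invertible, and so
identifies $A^G$ with $B^G$. The composite is the first arrow of
\eqref{eq:main}, and the inverses given in the two propositions compose to
the stated formula.

Suppose that $E$ is lax monoidal. The tensor product then gives each $E(\cY)$
a multiplication $\mu$, for which all pull-backs, including the $c_g$, are
morphisms of monoids. Its associativity and symmetry give
$\mu\circ(a\otimes\id)=a\circ\mu=\mu\circ(\id\otimes a)$ for every class $a$.
Hence $\tE([X^\sigma/\sigma])$ is a direct factor of the monoid
$E([X^\sigma/\sigma])$, the invariants are submonoids, and both maps in
\eqref{eq:main} are morphisms of monoids. \qed

\subsection*{Induction}

\begin{proposition}\label{prop:induction}
Let $\theta\colon E([X/G])\to A$ have components
$e_\sigma\circ\beta_\sigma^\ast$, and let $\psi\colon A\to E([X/G])$ have
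components $\frac{|\sigma|}{n}\beta_{\sigma\ast}$. Then
$\psi\circ\theta=\id$ and $\theta\circ\psi=\frac1n\sum_{g\in G}c_g$. Thus
$\theta$ and $\psi$ induce inverse isomorphisms between $E([X/G])$ and $A^G$.
\end{proposition}
\begin{proof}
The finite \'etale morphism $\beta_\sigma$ is a base change of
$B\sigma\to BG$, so $\beta_{\sigma\ast}(e_\sigma)=\Ind_\sigma^G(e_\sigma)$ as
classes on $[X/G]$. By \eqref{eq:rules} and Lemma~\ref{lem:artin},
\[
\psi\circ\theta
=\sum_{\sigma\in\varphi}\frac{|\sigma|}{n}\,
 \beta_{\sigma\ast}\circ e_\sigma\circ\beta_\sigma^\ast
=\sum_{\sigma\in\varphi}\frac{|\sigma|}{n}\,\Ind_\sigma^G(e_\sigma)=\id.
\]

Now let $\rho,\sigma\in\varphi$, and write ${}^g\sigma:=g\sigma g^{-1}$. We
have
\[
[X/\rho]\times_{[X/G]}[X/\sigma]\simeq[(X\times G/\sigma)/\rho]\simeq
\coprod_{g}\,[X/(\rho\cap{}^g\sigma)],
\]
where $g$ runs through representatives of $\rho\backslash G/\sigma$. Let
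$u_g$ and $v_g$ be the natural morphisms from $[X/(\rho\cap{}^g\sigma)]$ to
$[X/\rho]$ and $[X/{}^g\sigma]$. Base change gives the double coset formula
$\beta_\rho^\ast\circ\beta_{\sigma\ast}
=\sum_g u_{g\ast}\circ v_g^\ast\circ c_g$. By \eqref{eq:rules},
\[
e_\rho\circ\beta_\rho^\ast\circ\beta_{\sigma\ast}\circ e_\sigma
=\sum_g u_{g\ast}\circ
\big(u_g^\ast(e_\rho)\,v_g^\ast(e_{{}^g\sigma})\big)\circ v_g^\ast\circ c_g.
\]
The idempotents vanish on proper subgroups, so a term is zero unless
$\rho=\rho\cap{}^g\sigma={}^g\sigma$. In that case the term is
$c_g\circ e_\sigma$, and the double coset is $g\sigma$, whose $|\sigma|$
elements all induce the same morphism $c_g$. The component of
$\theta\circ\psi$ from the summand $\sigma$ to the summand $\rho$ is
therefore $\frac1n\sum c_g$, the sum being over all $g\in G$ with
${}^g\sigma=\rho$. This is the second formula.
\end{proof}

\subsection*{Concentration}
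Fix $\sigma\in\varphi$, put $Z:=X^\sigma$, and drop the index from
$i_\sigma$, $e_\sigma$ and $\lambda_\sigma$. The scheme $Z$ is smooth by
\S\ref{sub:actions}.

\begin{proposition}\label{prop:concentration}
There is a class $a\in eK_0([Z/\sigma])_{1/n}$ with $i_\ast(a)=e$ and
$\lambda a=e$. The morphism $i^\ast\colon\tE([X/\sigma])\to\tE([Z/\sigma])$
is invertible, with inverse $i_\ast\circ a$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:vanishing} below, the class $e\in K_0([X/\sigma])_{1/n}$
restricts to zero on the complement of $Z$. By \eqref{eq:localization} it is
of the form $i_\ast(a)$, and we may replace $a$ by $ea$.
Lemma~\ref{lem:self} below, applied to the additive invariant $K_0(-)_{1/n}$,
gives
\[
\lambda a=i^\ast(i_\ast(a))=i^\ast(e)=e.
\]
For arbitrary $E$, the rules \eqref{eq:rules} and the same lemma now give
\[
(i_\ast\circ a)\circ i^\ast=i_\ast(a)=e
\qquad\text{and}\qquad
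i^\ast\circ(i_\ast\circ a)=\lambda a=e.
\]
Both $i^\ast$ and $i_\ast\circ a$ commute with $e$, which is the identity of
$\tE$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $\sigma$ act on a separated $k$-scheme $U$ of finite type, with
$U^\sigma=\emptyset$. Then $e\,G_0([U/\sigma])_{1/n}=0$.
\end{lemma}
\begin{proof}
Call $U$ \emph{negligible} if the conclusion holds. By
\eqref{eq:localization}, this is the case as soon as some stable closed
subscheme and its complement are negligible. We may suppose that
$U\neq\emptyset$.

Assume first that a proper subgroup $\tau\subsetneq\sigma$ acts trivially and
that $\sigma/\tau$ acts freely. Stable closed subschemes inherit this
assumption, so by Noetherian induction it is enough to find one nonempty
stable open subscheme that is negligible. Intersect the translates of a dense
affine open subscheme. The result $V$ is dense and stable, and it is affine
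because $U$ is separated. By \S\ref{sub:actions}, the
$\sigma/\tau$-equivariant bundle $k[\sigma/\tau]\otimes_k\cO_V$ descends to a
vector bundle on the quotient of $V$. Replace $V$ by the preimage of a
nonempty open set on which that bundle is trivial. Then
$k[\sigma/\tau]\otimes_k\cO_V\simeq\cO_V^{\oplus[\sigma:\tau]}$
equivariantly, so $\epsilon_\tau$ acts as the identity on
$G_0([V/\sigma])_{1/n}$. As $e\epsilon_\tau=0$, the scheme $V$ is negligible.

In general, we use induction on the number of subgroups $\tau$ with
$U^\tau\neq\emptyset$. Choose a maximal one; it is proper by hypothesis. The
closed subscheme $U^\tau$ is stable because $\sigma$ is abelian, and
$\sigma/\tau$ acts freely on it by maximality. So $U^\tau$ is negligible by
the first case, and $U\setminus U^\tau$ is negligible by induction.
\end{proof}

\begin{lemma}[Self-intersection]\label{lem:self}
We have $i^\ast\circ i_\ast=\lambda$ on $E([Z/\sigma])$.
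\end{lemma}
\begin{proof}
All sheaves and morphisms in this proof are $\sigma$-equivariant, with the
diagonal action on products. Let $p_1,p_2$ be the projections of $Z\times Z$,
and $q_1,q_2$ those of $Z\times X$. Consider the diagonal
$\Delta\colon Z\to Z\times Z$ and the closed immersions
\[
\Gamma:=(\id,i)\colon Z\too Z\times X,\qquad
j:=\id\times i\colon Z\times Z\too Z\times X.
\]
For a complex $\cL$ on $Z\times Z$, put
$\Phi_\cL:=p_{2\ast}(p_1^\ast(-)\otimes\cL)$. Since $q_1\Gamma=\id$ and
$q_2\Gamma=i$, the projection formula gives
$i_\ast\simeq q_{2\ast}(q_1^\ast(-)\otimes\Gamma_\ast\cO_Z)$. Since $q_2$ is
flat, base change gives $i^\ast q_{2\ast}\simeq p_{2\ast}j^\ast$. Hence
\[
i^\ast i_\ast\simeq\Phi_\cK,\qquad\text{where }\cK:=j^\ast\Gamma_\ast\cO_Z.
\]

The complex $\cK$ is perfect, because $Z\times X$ is smooth. Its cohomology
sheaves
$\cH^{-m}(\cK)=\mathrm{Tor}_m^{Z\times X}(\cO_{Z\times Z},\Gamma_\ast\cO_Z)$
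are annihilated by the ideal of the graph $\Gamma(Z)$, and
$j^{-1}(\Gamma(Z))=\Delta(Z)$ as schemes. So
$\cH^{-m}(\cK)=\Delta_\ast T_m$ for coherent sheaves $T_m$ on $Z$, almost all
zero. They are perfect, because $Z$ is smooth.

By the projection formula, $\Phi_{\Delta_\ast T_m}\simeq T_m\otimes-$. The
truncation triangles of $\cK$ therefore exhibit $\Phi_\cK$ as a finite
iterated extension of the functors $T_m[m]\otimes-$. These functors preserve
perfect complexes, hence so do the intermediate extensions, and
\eqref{eq:additivity} applies. It shows that $i^\ast\circ i_\ast$ acts as the
class $\sum_m(-1)^m[T_m]$, which does not depend on $E$. Taking
$E=K_0(-)_{1/n}$ and evaluating at $1$, we find that this class is $\lambda$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proofs: sheaves of algebras}

\subsection*{Proof of Theorem \ref{thm:twisted}}
Let $f\colon\cY\to\cX$ be a finite morphism of orbifolds over $[X/G]$. The
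functors $f^\ast$, $f_\ast$ and $M\otimes-$, with $M$ a perfect complex of
$\cO$-modules, lift to $\cF$-modules and preserve the perfect ones. For
$f_\ast$ this can be checked over an affine chart of $\cX$. Its preimage is
affine, so the perfect modules there form the thick subcategory generated by
$\cF_\cY$, and $f_\ast\cF_\cY\simeq f_\ast\cO_\cY\otimes\cF_\cX$ is perfect.
The projection and base change morphisms are $\cF$-linear, and they are
invertible because they are so on underlying complexes.

Consequently the \emph{untwisted} ring $K_0(\cY)_{1/n}$ acts on $E(\cY;\cF)$,
and \eqref{eq:rules}, \S\ref{sub:conjugation} and the double coset formula
hold as before. Artin's identity and the equalities $i_\ast(a)=e$ and
$\lambda a=e$ do not involve $\cF$. The argument of \S\ref{sec:proof} thus
applies once we know that $i^\ast\circ i_\ast=\lambda$ on $E([Z/\sigma];\cF)$.

In the proof of Lemma~\ref{lem:self}, replace $\Gamma_\ast\cO_Z$ by the
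$q_1^\ast\cF_Z$-$q_2^\ast\cF_X$-bimodule $\Gamma_\ast\cF_Z$. The projection
formula and base change give
\[
i^\ast i_\ast\simeq
p_{2\ast}\big(p_1^\ast(-)\otimes_{p_1^\ast\cF_Z}j^\ast\Gamma_\ast\cF_Z\big).
\]
For a flat quasi-coherent $\cO_Z$-module $P$ we have
$j^\ast\Gamma_\ast P\simeq p_1^\ast P\otimes\cK$, and hence
$\cH^{-m}(j^\ast\Gamma_\ast P)\simeq\Delta_\ast(P\otimes T_m)$, naturally in
$P$. Take $P=\cF_Z$. Naturality with respect to left and right multiplication
by local sections shows that this is an isomorphism of bimodules. The
bimodule $\Delta_\ast(\cF_Z\otimes T_m)$ induces the functor $T_m\otimes-$.
Truncating $j^\ast\Gamma_\ast\cF_Z$ as a complex of bimodules and applying
\eqref{eq:additivity}, we obtain
$i^\ast\circ i_\ast=\sum_m(-1)^m[T_m]=\lambda$. \qed

\end{document}
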